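\documentclass{amsart}
\usepackage{amssymb}

\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\R{{\mathbf R}}
\def\F{{\mathbf F}}
\def\A{{\mathbf A}}
\def\Ga{{\mathbf G}_a}
\def\Gm{{\mathbf G}_m}
\def\O{{\mathcal O}}
\def\I{{\mathcal I}}
\def\AA{{\mathcal A}}
\def\Y{{\mathcal Y}}
\def\m{{\mathfrak m}}
\def\M{{\mathfrak M}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Min}{Min}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Log resolution of arrangements of subgroup schemes]
{Log resolution of arrangements of subgroup schemes in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finite collection of cosets of closed subgroup schemes of a smooth algebraic group over a perfect field has a projective log resolution, in any dimension and any characteristic. In particular, every product of additive polynomials has one.
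\end{abstract}

\maketitle

\section{Introduction}

In this paper we solve the problem of log resolution for arrangements of cosets in algebraic groups. The dimension and the characteristic are arbitrary, the cosets may be tangent to one another, and they need not be reduced.

Suppose that $X$ is a smooth variety over a perfect field $k$, and $Z_1,\ldots,Z_r$ are closed subschemes different from $X$. Let $U=X\setminus\bigcup Z_i$. A \emph{log resolution} of $Z_1,\ldots,Z_r$ is a projective morphism $Y\to X$ from a smooth variety which is an isomorphism over $U$, such that the inverse image of each $Z_i$ is a Cartier divisor and $Y\setminus U$ is a simple normal crossings divisor. Log resolutions exist in characteristic zero \cite{Hironaka} and in dimension at most three \cite{CP}. Their existence in characteristic $p>0$ and higher dimension is open in general.

For linear subspaces the problem was solved by De Concini and Procesi \cite{DP}. Their method extends to smooth subvarieties all of whose scheme-theoretic intersections are smooth \cite{Li}. In characteristic zero this covers all arrangements of cosets, since all group schemes of finite type are smooth. In characteristic $p$ it already fails to cover the subgroups $x=0$ and $x+y^p=0$ of $\Ga^2$. The ideal of a single subgroup scheme is monomial in suitable formal coordinates (see \S5 of Expos\'e VII$_{\mathrm B}$ of \cite{SGA3}), so the difficulty lies in treating several at once. Without the group law, the case of two smooth hypersurfaces contains the case of an arbitrary hypersurface (Example \ref{twohyp}). See \cite{BM} and \cite{Blanco} for binomial ideals, another class which has been treated in all dimensions and characteristics.

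We show that if $X$ is a smooth connected algebraic group and each $Z_i$ is a coset of a closed subgroup scheme, then a log resolution exists. The group need not be commutative or affine. The main step is a local structure theorem: up to integral closure, every weighted sum of ideals of subgroup schemes is a weighted sum of coordinates, finitely many coordinate systems suffice, and the weights of the coordinates are piecewise linear in the given weights. As consequences, we obtain smooth projective compactifications with normal crossings boundary for complements of cosets in semiabelian varieties (see \cite{DG} for complex tori), and the rationality of Igusa's zeta function over $\F_q((t))$ for products of additive polynomials over $\F_q$.

Several ingredients of the proof are due to others. Dilatations of group schemes go back to N\'eron (see \S3.2 of \cite{Neron}, and \cite{Mayeux} for several centers). The idea that normalizing after a ramified base change turns a flat model of a smooth group into a smooth group scheme appears in Appendice II of \cite{Anan}; we prove the case we need in Lemma \ref{smooth}. The stack that we construct is modeled on the weighted and multi-weighted blow-ups of \cite{ATW}, \cite{Wlod} and \cite{AQ}, and on the tropical compactifications of \cite{Tevelev}. The two substantial results that we quote are the reduced fibre theorem and Bergh's destackification theorem.

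The proof is local for the \'etale topology, so we give it for all arrangements which are \'etale locally arrangements of cosets. The main theorems are in \S\ref{ressect}, their consequences are in \S\ref{appsect}, and \S\ref{exsect} contains examples which illustrate the construction and its hypotheses.

\section{Notation and definitions}

Throughout, $k$ is a perfect field with algebraic closure $\bar k$. A variety is an integral separated scheme of finite type over $k$. A \emph{coset} in an algebraic group $G$ over $\bar k$ is a subscheme $gH$, where $g\in G(\bar k)$ and $H$ is a closed subgroup scheme. (Right cosets are included, since $Hg=g(g^{-1}Hg)$.)

\begin{defn}
\label{grouptype}
Suppose $X$ is a smooth variety and $Z_1,\ldots,Z_r$ are closed subschemes different from $X$. They form an \emph{arrangement of group type} if $X_{\bar k}$ is covered by finitely many \'etale morphisms $V\to X_{\bar k}$, each with an \'etale morphism from $V$ to a smooth algebraic group $G$, such that the inverse image of each $Z_i$ in $V$ is either empty or the inverse image of a coset in $G$. We call the morphisms $V\to G$ \emph{charts}.
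\end{defn}

In the rest of this section $k$ is algebraically closed, and $(\O,\m)$ is the local ring at a closed point of a smooth $n$-dimensional variety. An \emph{arc} is a local $k$-homomorphism $\gamma:\O\to k[[\tau]]$. If $f\in\O$, let $\ord_\gamma f$ be the $\tau$-adic order of $\gamma(f)$, and define the order of an ideal by taking the minimum. We put $c/\infty=0$.

A \emph{frame} is a regular system of parameters $x=(x_1,\ldots,x_n)$ of $\O$. Given a frame, expand $f\in\O$ as a power series $\sum c_\alpha x^\alpha$. Let $\Min_x(f)$ be the set of minimal elements of $\{\alpha:c_\alpha\ne0\}$ for the componentwise order. This set is finite, and $f$ lies in the ideal of $\O$ generated by the $x^\alpha$ with $\alpha\in\Min_x(f)$.

\begin{defn}
\label{represent}
Suppose $I_1,\ldots,I_r\subseteq\m$ are non-zero ideals, $a\in\R_{\ge0}^r$, $w\in\R_{\ge0}^n$, and $x$ is a frame. We say that $(x,w)$ \emph{represents} $a$ if for every arc $\gamma$,
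\begin{equation}
\label{repeq}
\max_i\frac{a_i}{\ord_\gamma I_i}=\max_j\frac{w_j}{\ord_\gamma x_j}.
\end{equation}
Equivalently, for every arc $\gamma$ and every rational $\lambda>0$,
$$\ord_\gamma I_i\ge\lambda a_i\text{ for all }i\quad\Longleftrightarrow\quad\ord_\gamma x_j\ge\lambda w_j\text{ for all }j.$$
\end{defn}

\begin{rem}
\label{closed}
Fix $x$. Both sides of \eqref{repeq} are continuous and homogeneous, so the pairs $(a,w)$ such that $(x,w)$ represents $a$ form a closed set which is stable under positive scaling. Further, $w$ is determined by $a$, since the right side of \eqref{repeq} is $w_j$ for the arc which sends $x_j$ to $\tau$ and the other parameters to $0$.
\end{rem}

\section{Preliminaries}

\begin{thm}[Reduced Fibre Theorem]
\label{rft}
Suppose $N\to S$ is a dominant morphism of varieties whose generic fibre is smooth and geometrically connected. Then there exist a normal variety $S'$ and a proper, surjective, generically finite morphism $S'\to S$ such that the normalization of the closure of the generic fibre in $N\times_SS'$ is flat over $S'$ and has geometrically reduced fibres.
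\end{thm}

\begin{proof}
This is due to Bosch, L\"utkebohmert and Raynaud. See Theorem $2.1'$ of \cite{BLR} and \S3.5 of \cite{Temkin}.
\end{proof}

\begin{thm}[Destackification]
\label{bergh}
Suppose $\Y$ is a smooth algebraic stack of finite type over $k$ with finite inertia and diagonalizable stabilizers, $E$ is a simple normal crossings divisor on $\Y$, and $U=\Y\setminus E$ is a scheme. Then there is a composition $\Y'\to\Y$ of blow-ups and root constructions, which is an isomorphism over $U$, such that the coarse space $Y$ of $\Y'$ is smooth and $Y\setminus U$ is a simple normal crossings divisor. Further, $Y$ is projective over the coarse space of $\Y$.
\end{thm}

\begin{proof}
See Theorem 1.2 of \cite{Bergh}. The procedure given there is functorial for smooth morphisms which preserve stabilizers, so it does not modify $U$. On coarse spaces, a root construction induces an isomorphism and a blow-up induces a projective morphism.
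\end{proof}

\begin{lem}
\label{intclosed}
Suppose $C$ is a ring, $s\in C$ is not a zero divisor, and $C/sC$ is reduced. Then $C$ is integrally closed in $C[1/s]$.
\end{lem}

\begin{proof}
If $c/s^m$ satisfies a monic equation of degree $d$ and $m\ge1$, then $c^d\in sC$, so $c\in sC$. Now use induction on $m$.
\end{proof}

\begin{lem}
\label{arcs}
Suppose $\O$ is as in Definition \ref{represent}, $K$ is a non-zero ideal, and $f$ and $h$ are non-zero elements of $\O$. Suppose $\ord_\gamma f\ge\ord_\gamma K$ for every arc $\gamma$ with $\gamma(h)\ne0$. Then $f$ is integral over $K$.
\end{lem}

\begin{proof}
Let $K'=K+f\O$, and consider the normalized blow-up of $KK'$. If $f$ is not integral over $K$, then $K(K')^{-1}$ defines a non-empty divisor on it. By properness, this divisor has a closed point above $\m$. Choose a curve through that point on which $fh$ does not vanish identically. A branch of the curve gives an arc with $\gamma(h)\ne0$ and $\ord_\gamma K>\ord_\gamma K'=\ord_\gamma f$.
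\end{proof}

\section{Lemmas}
\label{lemsect}

In this section $k$ is algebraically closed, $G$ is a smooth connected algebraic group of dimension $n$, and $H_1,\ldots,H_r$ are closed subgroup schemes different from $G$, with ideal sheaves $\I_1,\ldots,\I_r$. Let $(\O,\m)$ be the local ring at the identity $e$, and let $I_i\subseteq\m$ be the stalk of $\I_i$.

If $a\in\Z_{\ge0}^r$, let
$$\AA_a=\O_G[s,\ \I_1s^{-a_1},\ldots,\I_rs^{-a_r}]\subseteq\O_G[s,s^{-1}].$$
The normalization $\tilde\AA_a$ is finite over $\AA_a$, and is a graded subalgebra of $\O_G[s,s^{-1}]$. Thus
$$\tilde\AA_a=\bigoplus_{m\in\Z}F_ms^{-m},\qquad\tilde\AA_a/s\tilde\AA_a=\bigoplus_{m\ge0}F_m/F_{m+1},$$
where the $F_m$ are a decreasing sequence of ideal sheaves and $F_m=\O_G$ for $m\le0$. Let $D_a$ be the spectrum of $\tilde\AA_a$ over $G$. It is flat over $\Spec k[s]$. We call $a$ \emph{admissible} if the fibre $\bar D_a$ over $s=0$ is reduced.

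\begin{lem}
\label{multiple}
Every $a\in\Z_{\ge0}^r$ has a positive integer multiple which is admissible.
\end{lem}

\begin{proof}
Let $v$ run over the normalized valuations of the components of $\bar D_a$ in the normal variety $D_a$, and let $d$ be a positive common multiple of the $v(s)$. Work over an affine open subset of $G$, keeping only the components which meet its inverse image. We may identify $\AA_{da}$ with $\AA_a[s^{1/d}]$. If $f$ is a regular function, then $fs^{-m/d}$ is integral over this ring if and only if $f^ds^{-m}\in\tilde\AA_a$, that is, if and only if
$$\frac{d}{v(s)}\,v(f)\ge m\quad\text{for all }v.$$
The left sides are integers. Therefore, if $f$ lies in the $m$-th step of the filtration for $da$ but not in the next, then equality holds for some $v$, and $f^l$ does not lie in step $lm+1$ for any $l\ge1$. So the associated graded ring has no non-zero homogeneous nilpotent elements, and is reduced.
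\end{proof}

The next lemma is where the group law enters.

\begin{lem}
\label{smooth}
Suppose $a$ is admissible. Then $\bar D_a$ is smooth of pure dimension $n$, and has a point above $e$.
\end{lem}

\begin{proof}
Call a flat $k[s]$-scheme $E$ of finite type a \emph{test scheme} if its fibre over $s=0$ is reduced. Both $\Spec k[s]$ and $D_a$ are test schemes. Since $k$ is algebraically closed, products of test schemes over $k[s]$ are test schemes.

Suppose $E$ is a test scheme and $g\in G(E)$. Then $g$ lifts to a $k[s]$-morphism from $E$ to the spectrum of $\AA_a$ if and only if $\I_i\O_E\subseteq s^{a_i}\O_E$ for every $i$, and the lift is unique. In that case the sections of $\tilde\AA_a$ pull back to sections of $\O_E[1/s]$ which are integral over $\O_E$. By Lemma \ref{intclosed}, $g$ then lifts uniquely to $D_a$. Therefore
$$D_a(E)=\{g\in G(E):\text{the restriction of $g$ to $\{s^{a_i}=0\}$ factors through $H_i$ for all $i$}\}.$$
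This is a subgroup of $G(E)$, functorially in $E$. By Yoneda's Lemma in the category of test schemes, $D_a$ is a group scheme over $k[s]$, and its identity section lies above $e$. So $\bar D_a$ is a reduced group scheme of finite type over $k$, and is therefore smooth. It is a Cartier divisor in a variety of dimension $n+1$.
\end{proof}

\begin{rem}
\label{krull}
Suppose $a$ is admissible. Since $\bar D_a$ has a point above $e$, the stalk of $F_1$ is contained in $\m$. Since $\tilde\AA_a$ is finitely generated, for every $c$ we have $F_m\subseteq F_1^c$ when $m$ is sufficiently large. So the stalks of the $F_m$ tend to zero $\m$-adically.
\end{rem}

Fix an affine open neighborhood $\Spec C$ of $e$. If $a$ is admissible, let $\bar C_a$ be the graded ring of sections of $\bigoplus F_m/F_{m+1}$ over $\Spec C$. By Remark \ref{krull}, every non-zero element of $C$ has a degree and a non-zero initial form in $\bar C_a$.

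\begin{lem}
\label{uniform}
There is a finite-dimensional subspace $W\subseteq C$, containing $1$, such that for every admissible $a$ the $k$-algebra $\bar C_a$ is generated by initial forms of elements of $W$.
\end{lem}

\begin{proof}
Let $S=\Spec k[t_1,\ldots,t_r]$, let $t=t_1\cdots t_r$, and let
$$N=\Spec C[t_1,\ldots,t_r,\ \I_1t_1^{-1},\ldots,\I_rt_r^{-1}].$$
Let $N'\to S'$ be the flat family with geometrically reduced fibres given by Theorem \ref{rft}. Where $t\ne0$ it is the constant family with fibre $\Spec C$. Cover $S'$ by finitely many affine open subsets $\Spec Q$. The coordinate ring of $N'$ over $\Spec Q$ is generated over $Q$ by finitely many elements of $C\otimes_kQ[1/t]$. Choose $W$, containing $1$, so that for each $Q$ these generators lie in $W\otimes_kQ[1/t]$.

Suppose $a$ is admissible. Since $S'\to S$ is proper and surjective, the $k[[s]]$-point $t_i=s^{a_i}$ of $S$ lifts to $S'$ over a finite extension $\Lambda=k[[\tau]]$ of $k[[s]]$. The lift factors through some $\Spec Q$. Let $C'$ be the coordinate ring of the pullback of $N'$ to $\Lambda$, and let
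$$C''=\Gamma(\Spec C,\tilde\AA_a)\otimes_{k[s]}\Lambda.$$
Both $C'$ and $C''$ are flat over $\Lambda$, have generic fibre $C\otimes_kk((\tau))$, and are reduced modulo $\tau$. Both contain the ring
$$(C\otimes_k\Lambda)[\I_1s^{-a_1},\ldots,\I_rs^{-a_r}]$$
and are integral over it. By Lemma \ref{intclosed}, $C'=C''$. So $C''$ is generated as a $\Lambda$-algebra by the module
$$L=C''\cap\bigl(W\otimes_kk((\tau))\bigr).$$

Choose a basis $y_1,\ldots,y_h$ of $W$ adapted to the filtration $(F_m)$, and let $m_l$ be the degree of $y_l$. The elements $y_ls^{-m_l}$ of $L$ reduce to the initial forms of the $y_l$ in $C''/\tau C''=\bar C_a$, and these initial forms are linearly independent. Therefore the $y_ls^{-m_l}$ are a $\Lambda$-basis of $L$. Reducing modulo $\tau$ gives the result.
\end{proof}

We fix such a space $W$, and say that a frame \emph{lies in $W$} if all its members do.

\begin{lem}
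\label{frame}
Suppose $a\in\Q_{\ge0}^r$. Then there exist a frame $x$ in $W$ and a vector $w\in\Q_{\ge0}^n$ such that $(x,w)$ represents $a$.
\end{lem}

\begin{proof}
By Lemma \ref{multiple} and scaling, we may suppose that $a$ is admissible. In this proof $F_m$ denotes the stalk at $e$. Let $A=\bigoplus_{m\ge0}F_m/F_{m+1}$, let $\m_0$ be the maximal ideal of $A_0=\O/F_1$, let $A_+$ be the part of positive degree, and let $\M=\m_0\oplus A_+$. By Lemma \ref{smooth}, the space
$$\M/\M^2=\m_0/\m_0^2\oplus A_+/\M A_+$$
has dimension $n$. Subtract constants from the generators of degree zero given by Lemma \ref{uniform}, so that they vanish at $e$. The generators then span $\M/\M^2$. So there are $x_1,\ldots,x_n\in W\cap\m$ and integers $w_j\ge0$ such that $x_j\in F_{w_j}$ and the classes $\bar x_j\in A_{w_j}$ give a basis of $\M/\M^2$. By Nakayama's Lemma and its graded form, the $\bar x_j$ of degree zero generate $\m_0$, and the others generate $A$ as an $A_0$-algebra.

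Let $M_m$ be the ideal of $\O$ generated by the $x^\alpha$ with $\langle w,\alpha\rangle\ge m$. We have shown that $F_m=M_m+F_{m+1}$ for all $m$. Therefore $F_m=M_m+F_{m'}$ for all $m'\ge m$. By Remark \ref{krull} and Krull's Intersection Theorem, $F_m=M_m$. In particular $\m$ is generated by $x_1,\ldots,x_n$, so $x$ is a frame. Further, the stalk of $\tilde\AA_a$ at $e$ is
$$\O[s,\ x_1s^{-w_1},\ldots,x_ns^{-w_n}].$$

Suppose $\gamma$ is an arc and $\lambda>0$ is rational. Extend $\gamma$ to a homomorphism from $\O[s,s^{-1}]$ to the field of Puiseux series in $\tau$ by sending $s$ to $\tau^\lambda$. It takes the stalk of $\AA_a$ into the valuation ring if and only if it does so for the stalk of $\tilde\AA_a$. The first condition says that $\ord_\gamma I_i\ge\lambda a_i$ for all $i$, and the second says that $\ord_\gamma x_j\ge\lambda w_j$ for all $j$.
\end{proof}

For each $i$, fix finitely many non-zero generators $f_{il}$ of $I_i$.

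\begin{lem}
\label{criterion}
Suppose $x$ is a frame, $a\in\Q_{\ge0}^r$, and $w\in\Q_{\ge0}^n$. Let $P=\{j:w_j>0\}$. Let $\bar f_{il}$ be the sum of those terms $c_\alpha x^\alpha$ of $f_{il}$ for which $\alpha\in\Min_x(f_{il})$, $\langle w,\alpha\rangle=a_i$, and $\alpha$ is supported on $P$. Then $(x,w)$ represents $a$ if and only if both of the following hold:
\begin{enumerate}
\item[(i)] $\langle w,\alpha\rangle\ge a_i$ for all $i$, $l$, and $\alpha\in\Min_x(f_{il})$,
\item[(ii)] the polynomials $\bar f_{il}$ have no common zero in $k^P\setminus\{0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\varphi(\gamma)$ and $\psi(\gamma)$ be the left and right sides of \eqref{repeq}. We first show that (i) holds if and only if $\varphi\le\psi$.

If (i) holds and $\ord_\gamma x_j\ge\lambda w_j$ for all $j$, then $\ord_\gamma I_i\ge\lambda a_i$ for all $i$. So $\varphi\le\psi$. Conversely, suppose $\varphi\le\psi$. Let $d$ be a positive integer with $dw\in\Z^n$, and let $u_j=dw_j+1$. For general $c_j\in k$, the arc $x_j\mapsto c_j\tau^{u_j}$ has $\ord_\gamma I_i\le\langle u,\alpha\rangle$ for every $\alpha\in\Min_x(f_{il})$, and $\psi(\gamma)\le1/d$. Therefore $a_i\le\langle u,\alpha\rangle/d$. Letting $d$ tend to infinity gives (i).

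Now suppose (i) holds. If an exponent $\alpha$ occurring in $f_{il}$ is supported on $P$ and has $\langle w,\alpha\rangle=a_i$, then it lies in $\Min_x(f_{il})$, since any smaller exponent would have smaller weight. Suppose $\gamma$ is an arc, $\lambda>0$, and $\ord_\gamma x_j\ge\lambda w_j$ for all $j$. For $j\in P$, let $c_j$ be the coefficient of $\tau^{\lambda w_j}$ in $\gamma(x_j)$, which is zero if $\lambda w_j$ is not an integer. The other parameters have positive order. It follows that the coefficient of $\tau^{\lambda a_i}$ in $\gamma(f_{il})$ is $\bar f_{il}(c)$.

Suppose (ii) holds and $\psi(\gamma)>0$. Take $\lambda=1/\psi(\gamma)$. Then $c\ne0$, so $\ord_\gamma I_i=\lambda a_i$ for some $i$, and $\varphi(\gamma)=\psi(\gamma)$. If (ii) fails, let $c\ne0$ be a common zero. Consider the arc with $x_j\mapsto c_j\tau^{dw_j}$ for $j\in P$ and $x_j\mapsto0$ for $j\notin P$. It has $\psi(\gamma)=1/d$ and $\ord_\gamma I_i>da_i$ for all $i$. So $\varphi(\gamma)<\psi(\gamma)$.
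\end{proof}

\begin{lem}
\label{finite}
Suppose $f\in\O$. Then $\Min_x(f)$ takes only finitely many values as $x$ runs over the frames in $W$.
\end{lem}

\begin{proof}
The frames in $W$ form an open subset $\Omega$ of the vector space $(W\cap\m)^n$. By the formal inverse function theorem, each coefficient $c_\alpha$ of $f$ is a regular function on $\Omega$. Suppose $\Omega'\subseteq\Omega$ is closed and irreducible. Let $M$ be the set of minimal elements among the $\alpha$ for which $c_\alpha$ is not identically zero on $\Omega'$. By Dickson's Lemma, $M$ is finite. On the dense open subset of $\Omega'$ where $\prod_{\alpha\in M}c_\alpha\ne0$, we have $\Min_x(f)=M$. The lemma follows by noetherian induction.
\end{proof}

\begin{lem}
\label{chart}
Suppose $x$ is a frame, $\rho$ runs over a finite set, the $b_\rho\in\Z_{\ge0}^r$ are non-zero, and $w_\rho\in\Z_{\ge0}^n$. Suppose $(x,\sum\lambda_\rho w_\rho)$ represents $\sum\lambda_\rho b_\rho$ for all real $\lambda_\rho\ge0$. Let the $s_\rho$ be variables, and put
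$$t_i=\prod_\rho s_\rho^{b_{\rho,i}},\qquad u_j=\prod_\rho s_\rho^{w_{\rho,j}}.$$
Then the normalization of $R=\O[s_\rho][I_1/t_1,\ldots,I_r/t_r]$ is
$$R'=\O[s_\rho][x_1/u_1,\ldots,x_n/u_n],$$
and $R'$ is a localization of a smooth algebra over the polynomial ring $k[s_\rho]$.
\end{lem}

\begin{proof}
The ring $\O$ is a localization of an \'etale $k[x]$-algebra. So $R'$ is a localization of an \'etale algebra over $k[x][s_\rho][x_j/u_j]$, which is the polynomial ring in the $s_\rho$ and the $x_j/u_j$. This proves the last assertion, and shows that $R'$ is normal. By Lemma \ref{criterion}(i), applied to each $\rho$, we have $x^\alpha/t_i\in R'$ for every $\alpha\in\Min_x(f_{il})$. So $R\subseteq R'$.

It remains to show that each $x_j/u_j$ is integral over $R$. Consider the non-empty rational polyhedron
$$\Pi=\{m\in\R_{\ge0}^r:\langle m,b_\rho\rangle\ge w_{\rho,j}\text{ for all }\rho\}.$$
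Let $d$ be a common denominator of its vertices, and let $K$ be the sum of the ideals $I_1^{dm_1}\cdots I_r^{dm_r}$ over the vertices $m$. Then $K/u_j^d\subseteq R$. Suppose $\gamma$ is an arc for which all the $o_i=\ord_\gamma I_i$ are finite. By linear programming duality,
$$\frac{\ord_\gamma K}{d}=\min_{m\in\Pi}\langle m,o\rangle=\max\Bigl\{\sum_\rho\lambda_\rho w_{\rho,j}:\lambda_\rho\ge0,\ \sum_\rho\lambda_\rho b_{\rho,i}\le o_i\text{ for all }i\Bigr\}.$$
For each such $(\lambda_\rho)$, the left side of \eqref{repeq} for $a=\sum\lambda_\rho b_\rho$ is at most $1$. By our hypothesis, $\sum\lambda_\rho w_{\rho,j}\le\ord_\gamma x_j$. Therefore $\ord_\gamma K\le\ord_\gamma x_j^d$. By Lemma \ref{arcs}, with $h$ a non-zero element of $I_1\cdots I_r$, the element $x_j^d$ is integral over $K$. So $(x_j/u_j)^d$ is integral over $R$.
\end{proof}

\section{Log resolution}
\label{ressect}

We begin with the local structure theorem.

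\begin{thm}
\label{fan}
Suppose $k$, $G$, and $H_1,\ldots,H_r$ are as in \S\ref{lemsect}. Then $\R_{\ge0}^r$ is the union of finitely many rational polyhedral cones $\sigma$, each with a frame $x^\sigma$ at the identity and a linear map $w^\sigma:\sigma\to\R_{\ge0}^n$ defined over $\Q$, such that $(x^\sigma,w^\sigma(a))$ represents $a$ for every $a\in\sigma$.
\end{thm}

\begin{proof}
By Lemma \ref{finite}, one finite set $M$ contains $\Min_x(f_{il})$ for all $i$ and $l$ and all frames $x$ in $W$. The hyperplanes
$$a_i=0,\qquad w_j=0,\qquad\langle w,\alpha\rangle=a_i\quad(\alpha\in M)$$
divide $\R_{\ge0}^r\times\R_{\ge0}^n$ into finitely many relatively open rational cones, which we call cells. For a fixed frame $x$ in $W$, conditions (i) and (ii) of Lemma \ref{criterion} depend only on the cell containing $(a,w)$. Call a cell good if they hold on it for some frame in $W$, and choose one such frame $x$ for each good cell.

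By Lemma \ref{criterion} and Remark \ref{closed}, $(x,w)$ represents $a$ for every $(a,w)$ in the closure of the cell, and the projection $(a,w)\mapsto a$ is injective on that closure. The closure is a convex cone, so the projection is injective on its linear span. The closure is therefore the graph of a rational linear map $w^\sigma$ on a rational polyhedral cone $\sigma$. By Lemma \ref{frame}, these finitely many closed cones $\sigma$ cover $\Q_{\ge0}^r$. So they cover $\R_{\ge0}^r$.
\end{proof}

The frames in Theorem \ref{fan} are not canonical, but we will not need to glue them. The following construction depends only on the ideals and on a fan with marked rays. The frames serve to show that the result is smooth.

\begin{thm}
\label{stack}
Suppose $X$ is a smooth variety over a perfect field $k$, and $Z_1,\ldots,Z_r$ is an arrangement of group type with ideal sheaves $\I_1,\ldots,\I_r$. Let $U=X\setminus\bigcup Z_i$, and let $X_1$ be the blow-up of $\I_1\cdots\I_r$. Then there exist a smooth irreducible algebraic stack $\Y$ of finite type over $k$ and a morphism $\Y\to X_1$ such that:
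\begin{enumerate}
\item[(a)] $\Y$ has finite inertia and diagonalizable stabilizers, and its coarse space is projective over $X$,
\item[(b)] $\Y\to X$ is an isomorphism over $U$, and $\Y\setminus U$ is a simple normal crossings divisor.
\end{enumerate}
\end{thm}

\begin{proof}
We first choose a fan. Suppose $V\to G$ is a chart, $z$ is a closed point of $V$ with image $g$, and $J$ is the set of $i$ such that $z$ lies above $Z_i$. For $i\in J$, let $g_iH_i$ be the coset which defines $Z_i$ in this chart. Then $g_iH_i=gH_i$. After left translation by $g^{-1}$, the germ of the arrangement at $z$ is the pullback of the germ of $(H_i)_{i\in J}$ at the identity. Only finitely many families $(H_i)_{i\in J}$ occur. Apply Theorem \ref{fan} to each of them with $J$ non-empty, after intersecting with the identity component of $G$. For each family we obtain a finite covering of the face $\R_{\ge0}^J$ of $\R_{\ge0}^r$ by cones.

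Cut $\R_{\ge0}^r$ by finitely many rational hyperplanes which suffice to define all these cones, and then make star subdivisions. This gives a projective simplicial subdivision $\Sigma$ of $\R_{\ge0}^r$ with the following property: for each family, every cone of $\Sigma$ in $\R_{\ge0}^J$ is contained in a cone of its covering. Let $\rho$ run over the rays of $\Sigma$. Choose a non-zero integer vector $b_\rho$ on $\rho$, so divisible that $w^\sigma(b_\rho)$ is an integer vector whenever a cone $\sigma$ of one of the coverings contains $\rho$.

Next we define $\Y$. Consider the affine space with coordinates $s_\rho$, and let $T$ be its dense torus. Let $S$ be the open subset of points at which the $\rho$ with $s_\rho=0$ are the rays of a cone of $\Sigma$. Define $S\to\A^r$ by
$$t_i=\prod_\rho s_\rho^{b_{\rho,i}}.$$
This morphism restricts to a faithfully flat homomorphism $T\to\Gm^r$. Let $P\to X_1$ be the $\Gm^r$-torsor of $r$-tuples of generators of the invertible ideals $\I_i\O_{X_1}$. The generators define an equivariant morphism $P\to\A^r$. The part of $P\times_{\A^r}S$ over $U$ is $U\times T$. Let $B$ be the normalization of its closure, and let
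$$\Y=[B/T].$$
Then $\Y\to X$ is an isomorphism over $U$, and $\Y\setminus U$ is the locus where $\prod s_\rho=0$.

We now prove (a). Suppose $\sigma$ is a maximal cone of $\Sigma$, so that $\sigma$ has $r$ rays. Write $\A^\sigma$ for the affine space with coordinates $s_\rho$ for $\rho\subseteq\sigma$, and $\Gm^\sigma$ for its dense torus. The kernel $K_\sigma$ of $\Gm^\sigma\to\Gm^r$ is finite and diagonalizable, and $\A^\sigma/K_\sigma$ is the affine toric variety $S_\sigma$ of $\sigma$. Suppose $X'\subseteq X_1$ is an affine open subset over which $P$ has been trivialized. Consider the open subset of $B$ over $X'$ on which $s_\rho\ne0$ for all $\rho\not\subseteq\sigma$. The trivialization and these $s_\rho$ map it equivariantly to $T/K_\sigma$. If $B'$ is the fibre over the identity, then the corresponding open substack of $\Y$ is $[B'/K_\sigma]$, and $B'$ is finite over $X'\times_{\A^r}\A^\sigma$. These substacks cover $\Y$, so $\Y$ has finite inertia and diagonalizable stabilizers.

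Further, $B'/K_\sigma$ is finite over $X'\times_{\A^r}S_\sigma$. So the coarse space of $\Y$ is finite over $(P\times_{\A^r}S_\Sigma)/\Gm^r$, where $S_\Sigma$ is the toric variety of $\Sigma$. Since $\Sigma$ is projective, $S_\Sigma$ has an equivariant line bundle which is ample over $\A^r$. The quotient is therefore projective over $X_1$, and we have (a).

To prove (b) and the smoothness of $\Y$, it suffices to show that $B\to S$ is smooth. The closure of $U\times T$ in $P\times_{\A^r}S$ is universal among schemes over $X\times S$ on which no $s_\rho$ is a zero divisor and $\I_i$ generates the ideal $(t_i)$ for each $i$. It is therefore an open subscheme of the spectrum of
$$\O_{X\times S}[\I_1/t_1,\ldots,\I_r/t_r].$$
Formation of this algebra and of its normalization commutes with \'etale base change, and with extension of scalars to $\bar k$ since $k$ is perfect. So we may work in a chart. Suppose $y$ is a closed point of $B$ above a point $z$ of the chart, and let $J$ be as before. Let $\sigma\in\Sigma$ be the cone whose rays are the $\rho$ with $s_\rho(y)=0$. If $i\notin J$ then $t_i$ is a unit at $y$, so $\sigma\subseteq\R_{\ge0}^J$. If $J$ is empty there is nothing to prove. Otherwise, by the choice of $\Sigma$ and of the $b_\rho$, Lemma \ref{chart} applies to the family $(H_i)_{i\in J}$ and the rays of $\sigma$. The other $s_\rho$ are invertible near $y$, and contribute only a Laurent polynomial extension. By that lemma, $B\to S$ is smooth at $y$.
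\end{proof}

\begin{thm}
\label{main}
Suppose $X$ is a smooth variety over a perfect field. Then every arrangement of group type in $X$ has a log resolution.
\end{thm}

\begin{proof}
Apply Theorem \ref{bergh} to the stack $\Y$ of Theorem \ref{stack} and the divisor $\Y\setminus U$. We obtain a smooth variety $Y$, projective over $X$ and isomorphic to $X$ over $U$, such that $Y\setminus U$ is a simple normal crossings divisor. Since $Y\to X$ is birational and factors through $X_1$, each $\I_i\O_Y$ is invertible.
\end{proof}

We record the two basic cases separately. A polynomial is \emph{additive} if it has the form $\sum c_{jl}x_j^{p^l}$, where $p>0$ is the characteristic.

\begin{cor}
\label{maincor}
Suppose $k$ is a perfect field.
\begin{enumerate}
\item[(a)] If $G$ is a smooth connected algebraic group over $k$, and $Z_1,\ldots,Z_r\ne G$ are closed subschemes which are cosets over $\bar k$, then $Z_1,\ldots,Z_r$ have a log resolution.
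\item[(b)] If $f_1,\ldots,f_r\in k[x_1,\ldots,x_n]$ are non-zero additive polynomials and $c_1,\ldots,c_r\in k$, then the hypersurface $\prod(f_i-c_i)=0$ in $\A^n$ has a log resolution.
\end{enumerate}
\end{cor}

\section{Applications and refinements}
\label{appsect}

In the next result we use the freedom in Definition \ref{grouptype} to treat the boundary of a compactification together with the cosets.

\begin{cor}
\label{semiab}
Suppose $G$ is a semiabelian variety over an algebraically closed field, and $Z_1,\ldots,Z_r\ne G$ are cosets. Then $G\setminus\bigcup Z_i$ is the complement of a simple normal crossings divisor in a smooth projective variety.
\end{cor}

\begin{proof}
Write $Z_i=g_iH_i$, and let $q_i:G\to G_i=G/H_i$ be the quotient map. Let $T$ be the maximal torus of $G$. A smooth projective toric variety $S_\Delta$ for $T$ gives a smooth projective compactification $\bar G=G\times^TS_\Delta$. Fix such compactifications $\bar G_i$ of the semiabelian varieties $G_i$, and choose the fan $\Delta$ so fine that each $q_i$ extends to $\bar G\to\bar G_i$. Let $\bar Z_i$ be the fibre of this extension over $q_i(g_i)$.

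Suppose $\delta\in\Delta$, and let $T_\delta$ be the subtorus generated by the cocharacters in $\delta$. The open subset $G\times^TS_\delta$ of $\bar G$ is a direct sum of line bundles over $G/T_\delta$. The boundary components are its coordinate hyperplanes, and the stratum of $\delta$ is its zero section. If $T_\delta\not\subseteq H_i$, then this stratum maps into the boundary of $\bar G_i$, and does not meet $\bar Z_i$. If $T_\delta\subseteq H_i$, then on this open subset $\bar Z_i$ is the inverse image of a coset in $G/T_\delta$. So the $\bar Z_i$ and the boundary components form an arrangement of group type, with charts mapping to the groups $G/T_\delta\times\Ga^{\dim\delta}$. Apply Theorem \ref{main}.
\end{proof}

\begin{cor}
\label{covers}
Suppose $k$ is algebraically closed of characteristic $p>0$, $U$ is the complement of an arrangement of group type in $X$, and $U'\to U$ is a connected finite \'etale Galois cover of degree prime to $p$. Then the normalization of $X$ in $U'$ has a projective resolution of singularities which is an isomorphism over $U'$.
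\end{cor}

\begin{proof}
Let $Y$ be a log resolution. By Abhyankar's Lemma, the normalization of $Y$ in $U'$ is a toroidal embedding of $U'$ without self-intersection. It has a projective resolution which does not change $U'$, by Chapter II of \cite{KKMS}.
\end{proof}

If one stops at Theorem \ref{stack}, then the source and target of an isogeny can be resolved simultaneously, even when the isogeny is inseparable.

\begin{cor}
\label{isog}
Suppose $G\to G'$ is an isogeny of smooth connected algebraic groups over an algebraically closed field, $Z_1',\ldots,Z_r'\ne G'$ are cosets, and $Z_1,\ldots,Z_r$ are their inverse images. Then the stacks $\Y$ and $\Y'$ of Theorem \ref{stack} can be chosen so that the isogeny lifts to a finite flat morphism $\Y\to\Y'$.
\end{cor}

\begin{proof}
Choose one fan $\Sigma$ and one set of vectors $b_\rho$ for both arrangements. Since the isogeny is flat, the torsor $P$ for $G$ is the pullback of the one for $G'$. We obtain a finite surjective $T$-equivariant morphism between the two varieties $B$. Both are smooth, so it is flat.
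\end{proof}

The usual proof of the rationality of Igusa's local zeta function needs a log resolution. Corollary \ref{maincor} supplies one for the following polynomials.

\begin{cor}
\label{igusa}
Suppose $f\in\F_q[x_1,\ldots,x_n]$ is a product as in Corollary \ref{maincor}(b). Then
$$\int_{\F_q[[t]]^n}|f(x)|^s\,dx$$
is a rational function of $q^{-s}$.
\end{cor}

\begin{proof}
We use the computation in \cite{Denef}. Let $Y\to\A^n$ be a log resolution over $\F_q$. It is bijective on the $\F_q[[t]]$-points at which $f\ne0$, and the remaining points have measure zero. At each point of $Y(\F_q)$ there are parameters $y_j$ in which $f$ and the Jacobian determinant are units times $\prod y_j^{N_j}$ and $\prod y_j^{\nu_j-1}$, respectively. By the change of variables formula, that point contributes
$$q^{-n}\prod_{j=1}^n\frac{q-1}{q^{N_js+\nu_j}-1}$$
to the integral.
\end{proof}

\section{Examples}
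\label{exsect}

In this section the characteristic is $p>0$. The first example shows that several frames, and weights with denominator $p$, are needed in Theorem \ref{fan} even when all the subgroups are smooth.

\begin{ex}
Let $G=\Ga^n$ with $n\ge2$, and let $H_i$ be defined by $f_i=0$, where
$$f_i=x_i\ \text{ for }i<n,\qquad f_n=x_1+\cdots+x_{n-1}+x_n^p.$$
Let $\sigma_i$ be the cone on which $a_i$ is the smallest coordinate of $a$. We have $x_n^p=f_n-f_1-\cdots-f_{n-1}$. So if $a\in\sigma_i$, then $a$ is represented by the frame consisting of the $f_j$ with $j\ne i$, with weights $a_j$, and of $x_n$, with weight $a_i/p$. A frame which represents the $j$-th standard basis vector must contain a local equation of $H_j$. The differentials $df_1,\ldots,df_n$ are linearly dependent, so no single frame serves for all $a$.
\end{ex}

Next, we give arrangements of group type in varieties which carry no group law.

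\begin{ex}
Suppose $V$ is a smooth geometrically connected quasi-projective variety of dimension $n\ge1$ over $\F_q$, with Frobenius endomorphism $\phi$. In $V^d$, take finitely many subschemes of the form $\phi^l(v_i)=\phi^m(v_j)$, with $i\ne j$ and $l,m\ge0$. Any finite set of closed points of $V$ has a neighborhood with an \'etale morphism to $\A^n$ over $\F_q$. In such coordinates, each of our subschemes is open and closed in the inverse image of the subgroup scheme of $(\Ga^n)^d$ with the same equation. So the arrangement is of group type, and has a log resolution by Theorem \ref{main}.
\end{ex}

The last two examples show the limits of the method.

\begin{ex}
\label{twohyp}
Suppose $f$ is any non-constant polynomial in $x_1,\ldots,x_n$. The hypersurfaces $z=0$ and $z=f(x)$ in $\A^{n+1}$ are smooth, and each is a subgroup for some group law on $\A^{n+1}$. In a log resolution of the pair, the strict transform of $z=0$ is smooth, and $f$ pulls back to a function on it whose divisor has simple normal crossings support. So if Corollary \ref{maincor}(a) held without the hypothesis of a common group law, then every polynomial could be made locally monomial by a projective birational morphism from a smooth variety. Theorem \ref{fan} is false without that hypothesis. For $f=x_1x_2$ and $a=(1,1)$, the common zero set is singular at the origin, so it is not the zero set of part of a frame.
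\end{ex}

\begin{ex}
Suppose $F$ is a field of characteristic $p$ and $c\in F$ is not a $p$-th power. The subgroup scheme $x^p+cy^p=0$ of $\Ga^2$ over $F$ is reduced, and is not regular at the origin. So it is not the zero set of part of a regular system of parameters over $F$, and Theorem \ref{fan} does not extend to imperfect fields. We do not know whether Theorem \ref{main} holds over such fields with ``regular'' in place of ``smooth'' in the conclusion.
\end{ex}

\end{document}
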